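\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Weights admitting a Schauder theory]{Regularity of solutions to degenerate or singular problems: a characterization of the weights admitting a Schauder theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conormal problem for $-\dv(\rho(y)A\nabla u)=\rho(y)f$ in $\{y>0\}$, where $\rho$ is an integrable weight with arbitrary behaviour at $y=0$. Set $M(y)=\int_0^y\rho$ and $m=M/\rho$. For $A=\mathbb I$ we prove that all energy solutions with $f\in C^{k,\alpha}$ are $C^{k+2,\alpha}$ up to the boundary if and only if $m\in C^{k+1,\alpha}$ and $m\log M\to0$ as $y\to0$. For bounded solutions the first condition alone is necessary and sufficient. This covers weights vanishing to infinite order. We also characterize the weights which allow general matrices and right hand sides in divergence form, and we give estimates which are uniform over classes of weights. The proofs rest on a tangential frequency decomposition and on the maximum principle.
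\end{abstract}

\maketitle

\section{Introduction and main results}

Write $z=(x,y)\in\R^n\times\R$, $n\ge1$, and let $Q_r=B'_r\times(0,r)$, where $B_r'$ is the ball of $\R^n$. We call \emph{weight} a positive function $\rho\in L^1(0,1)$ such that $\rho$ and $1/\rho$ are bounded on $(\delta,1)$ for every $\delta>0$. Our subject is the regularity, up to the characteristic manifold $\Sigma=\{y=0\}$, of energy solutions to
\begin{equation}\label{eq}
\begin{cases}
-\dv(\rho(y)A\nabla u)=\rho(y)f+\dv(\rho(y)F)&\text{in }Q_1,\\
\rho(y)(A\nabla u+F)\cdot e_y=0&\text{on }\Sigma.
\end{cases}
\end{equation}
The matrix $A$ is always symmetric and uniformly elliptic. Even solutions across $\Sigma$ restrict to solutions of \eqref{eq}.

For $A_2$ weights, H\"older continuity goes back to \cite{FKS}. Sire, Terracini and Vita \cite[Theorem 1.1]{STV} proved that, for $\rho=|y|^a$ with $a>-1$, $A=\mathbb I$ and $F=0$, even solutions gain two derivatives over $f$ in the H\"older scale. They also obtained $C^{1,\alpha}$ bounds for the weights $(\varepsilon^2+y^2)^{a/2}$ which are uniform in $\varepsilon$, and showed that $C^{2,\alpha}$ bounds are not. Terracini, Tortone and Vita \cite{TTV} extended the Schauder theory to general $A$ and $F$ and to curved boundaries, and proved a Liouville theorem for more general weights. Further developments concern Dini type coefficients \cite{DJV}, parabolic equations \cite{AFV}, Sobolev estimates \cite{DP,MNS}, higher codimension \cite{CFV} and monomial weights \cite{CFPV}. The regularity estimates in \cite{STV} and in these later works are all for powers, products of powers, or their regularizations. To our knowledge, it was not known which weights admit a Schauder theory, nor whether any weight vanishing to infinite order does.

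We answer these questions in terms of the functions
\[
M(y)=\int_0^y\rho,\qquad m(y)=\frac{M(y)}{\rho(y)},\qquad\tau(y)=\int_0^ym .
\]
When $m$ is bounded, $\tau$ is the torsion function: it solves $\dv(\rho\nabla\tau)=\rho$ with the conormal condition. It turns out that this one solution dictates the regularity of all bounded solutions. Throughout, $k\in\mathbb N\cup\{0\}$ and $\alpha\in(0,1)$. The space $C^{k,\alpha}_\loc$ consists of the functions which are $C^{k,\alpha}$ on $\overline{Q_r}$, or on $[0,r]$, for every $r<1$. In particular it requires regularity up to $\Sigma$.

\begin{Theorem}\label{T1}
Let $\rho$ be a weight, $A=\mathbb I$ and $F=0$.
\begin{itemize}
\item[i)] All bounded energy solutions with $f\in C^{k,\alpha}(Q_1)$ belong to $C^{k+2,\alpha}_\loc$ if and only if $m\in C^{k+1,\alpha}_\loc$.
\item[ii)] All energy solutions with $f\in C^{k,\alpha}(Q_1)$ belong to $C^{k+2,\alpha}_\loc$ if and only if $m\in C^{k+1,\alpha}_\loc$ and
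\begin{equation}\label{log}
\lim_{y\to0^+}m(y)\log M(y)=0.
\end{equation}
\end{itemize}
Both equivalences hold with $C^\infty$ in place of all the H\"older classes. The conditions remain sufficient for every $A\in C^{k+1,\alpha}(Q_1)$ whose conormal field $V=Ae_y/(Ae_y\cdot e_y)$ belongs to $C^{k+2,\alpha}(Q_1)$.
\end{Theorem}

For $\rho=y^a$ one has $m=y/(1+a)$, and we recover \cite[Theorem 1.1]{STV} (see Remark \ref{even}). More generally, $m'(0)$ plays the role of $1/(1+a)$, so Theorem \ref{T1} reaches the endpoint $a=+\infty$. The next result shows that, at this endpoint, one can neither drop the assumption on $V$ nor admit fields $F$ with the usual regularity.

\begin{Theorem}\label{T2}
For a weight $\rho$ the following are equivalent.
\begin{itemize}
\item[i)] For all $A,F\in C^{k+1,\alpha}(Q_1)$ and $f\in C^{k,\alpha}(Q_1)$, every energy solution belongs to $C^{k+2,\alpha}_\loc$.
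\item[ii)] The same holds for bounded solutions with $A=\mathbb I$.
\item[iii)] The same holds for bounded solutions with $F=0$.
\item[iv)] $m\in C^{k+1,\alpha}_\loc$ and $m'(0)>0$.
\end{itemize}
\end{Theorem}

Here the sufficiency of iv) is a short consequence of \cite{TTV}, and the main point is its necessity. Our third theorem gives the estimates, and extends the characterization to lower regularity.

\begin{Theorem}\label{T3}
Let $F=0$ and $Ae_y=\mu e_y$ in $Q_1$ for a scalar function $\mu$. Let $u$ be a bounded energy solution and $r\in(0,1)$. Let $m\ge\omega$, where $\omega$ is positive and nondecreasing on $(0,1]$.
\begin{itemize}
\item[i)] If $\beta\in(0,1]$ and $\|m\|_{C^{0,\beta}([0,1])}+\|A\|_{C^{1,\alpha}(Q_1)}\le\Lambda$, then
\[
\|u\|_{C^{1,\beta}(Q_r)}\le C\big(\|u\|_{L^\infty(Q_1)}+\|f\|_{C^{0,\alpha}(Q_1)}\big).
\]
When $\beta=1$, the same bound holds for $\|\nabla_xu\|_{C^{1,\alpha}(Q_r)}$.
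\item[ii)] If $\|m\|_{C^{k+1,\alpha}([0,1])}+\|A\|_{C^{k+1,\alpha}(Q_1)}\le\Lambda$, then
\[
\|u\|_{C^{k+2,\alpha}(Q_r)}\le C\big(\|u\|_{L^\infty(Q_1)}+\|f\|_{C^{k,\alpha}(Q_1)}\big).
\]
\end{itemize}
The constants depend only on $n,k,\alpha,\beta,r,\Lambda,\omega$ and the ellipticity of $A$. Conversely, if all bounded energy solutions with $A=\mathbb I$, $F=0$ and smooth $f$ belong to $C^{1,\beta}_\loc$, then $m\in C^{0,\beta}_\loc$.
\end{Theorem}

\begin{Example}
Let $A=\mathbb I$ and $F=0$.

(a) Let $\rho=\exp(-y^{-\sigma})$ with $\sigma>0$. Substituting $t^{-\sigma}=y^{-\sigma}+s$ in the integral defining $M$ gives
\[
m(y)=\frac{y^{1+\sigma}}{\sigma}\int_0^\infty e^{-s}(1+sy^\sigma)^{-1-1/\sigma}\,ds ,
\]
and \eqref{log} holds. If $\sigma$ is an integer, all energy solutions with smooth $f$ are smooth. Otherwise, $C^{k+2,\alpha}$ regularity holds exactly when $k+\alpha\le\sigma$.

(b) Let $\rho=y^a(\log(2/y))^b$ with $a>-1$ and $b\neq0$. Then $m/y\to1/(1+a)$ and $m'=1-m\rho'/\rho$ is bounded. However $m\notin C^{1,\alpha}_\loc$, by \eqref{factor} below. So bounded solutions with H\"older continuous $f$ are $C^{1,1}$, but $C^{2,\alpha}$ regularity fails for every $\alpha$.

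(c) Let $m=e^{-1/y}\sin^2(1/y)+e^{-3/y}$, $M=\exp(-\int_y^1dt/m)$ and $\rho=M'$. The set $\{|1/y-j\pi|\le e^{-j\pi}\}$ contributes at least $cj^{-2}e^{2j\pi}$ to $\int dt/m$. Hence \eqref{log} fails along $1/y=(j+\frac12)\pi$. For $f=0$, every bounded energy solution is smooth, yet some energy solutions are not locally bounded.
\end{Example}

Condition \eqref{log} resembles the hypoellipticity criterion of Kusuoka and Stroock \cite{KS} for a different class of infinitely degenerate operators; see also \cite{Mor,Chr}, and \cite{KRSS} for local boundedness in that class.

Blow-up arguments are poorly suited to our setting, since $\rho$ need not be doubling. We proceed as follows:
\begin{enumerate}
\item we prove a Schauder estimate in the $x$ variables, by applying the maximum principle to each dyadic frequency;
\item we transfer this regularity to the $y$ variable through an averaging operator, which is where the smoothness of $m$ enters;
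\item we prove local boundedness by means of a barrier of variable order;
\item we construct explicit solutions which show that each condition is necessary.
\end{enumerate}
Schauder estimates in some of the variables, and their derivation from the maximum principle, are known in the uniformly elliptic case \cite{Bra,DK}. Step (2) generalizes the treatment of $y^{-1}\partial_yu$ in \cite[Section 7]{STV}. We do not characterize the weights for which $F\in C^{0,\alpha}$ gives $u\in C^{1,\alpha}$, and we do not consider non integrable weights.

\medskip
\noindent{\bf Notations.}
\smallskip

\begin{tabular}{ll}
$\partial^+Q_r=\partial Q_r\cap\{y>0\}$ & lateral and upper boundary\\
$\mathcal Lu=\rho^{-1}\dv(\rho A\nabla u)$ & the normalized operator\\
$Lu=\rho^{-1}\partial_y(\rho\,\partial_yu)$ & the operator in the normal variable\\
$\mathcal Hg(y)=M(y)^{-1}\int_0^y\rho g$ & the averaging operator\\
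$\|g\|_0=\|g\|_{L^\infty}$ &\\
$\|g\|_s=\operatorname{ess\,sup}_y\|g(\cdot,y)\|_{C^s(\R^n)}$ & tangential H\"older norm, $s>0$, $s\notin\mathbb N$
\end{tabular}

\section{Functional setting and preliminary results}

\subsection{Weighted Sobolev spaces and energy solutions}
Let $H^1(Q_r,\rho)$ be the space of $u\in H^1_\loc(Q_r)$ with $\int_{Q_r}\rho(u^2+|\nabla u|^2)<\infty$. Let $H^1_*(Q_r,\rho)$ be the subspace of functions with zero trace on $\partial^+Q_r$. By \emph{test function} we mean an element of $C^\infty(\overline{Q_r})$ vanishing near $\overline{\partial^+Q_r}$. A function $u\in H^1(Q_1,\rho)$ is an \emph{energy solution} to \eqref{eq} if
\[
\int_{Q_1}\rho\,(A\nabla u+F)\cdot\nabla\varphi=\int_{Q_1}\rho f\varphi\qquad\text{for every test function }\varphi .
\]

\begin{Lemma}\label{dense}
Test functions are dense in $H^1_*(Q_r,\rho)$. On this space $\int\rho v^2\le C\int\rho|\nabla_xv|^2$.
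\end{Lemma}
\begin{proof}
The inequality is the Poincar\'e inequality on horizontal slices. For the density, we may assume by truncation that $v$ is bounded. Extend $v$ by zero, contract its support slightly in $x$ and mollify in $x$. We may thus assume that $\nabla_xv$ is bounded and that $v$ vanishes near $|x|=r$. Then $v(x,\max\{y,\delta\})\to v$ in norm, because $M(\delta)\to0$. These functions are independent of $y$ for $y<\delta$, and $\rho$ is bounded for $y>\delta/2$. A small downward translation and a mollification complete the proof.
\end{proof}

Hence, locally, our space agrees with the completion of smooth functions used in \cite{STV,TTV}.

\subsection{The operator in the normal variable}
Since $(\log M)'=1/m$ and $M(0)=0$, every weight satisfies
\begin{equation}\label{div}
\int_0^r\frac{dy}{m(y)}=+\infty\qquad\text{for all }r>0 .
\end{equation}
Thus $m(0)=0$ if $m$ is continuous, and $m'(0)\ge0$ if $m$ is $C^1$. Moreover, $\rho=M/m$ is as regular as $m$ in $\{y>0\}$.

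For bounded $g$, we include the conormal condition in the notation $L\phi=g$: it means that $\rho\phi'=\int_0^y\rho g$, that is, $\phi'=m\mathcal Hg$. If $g$ is continuous and $m\in C^1$, then $m(\mathcal Hg)'=g-\mathcal Hg$, and so
\begin{equation}\label{second}
(m\mathcal Hg)'=g+(m'-1)\mathcal Hg .
\end{equation}

\begin{Lemma}\label{ODE}
\begin{itemize}
\item[i)] If $\|m\|_{C^{0,\beta}([0,1])}\le\Lambda$ and $L\phi=g$, then $[\phi']_{C^{0,\beta}}\le2(1+\Lambda)\|g\|_0$. Consequently, for $\ell\in(0,1/2]$,
\begin{equation}\label{landau}
\|\phi'\|_0\le2\ell^{-1}\|\phi\|_0+C\ell^\beta\|L\phi\|_0 .
\end{equation}
\item[ii)] If $\|m\|_{C^{k+1,\alpha}([0,1])}\le\Lambda$ and $m\ge\omega$, then $\mathcal H$ is bounded on $C^{k,\alpha}(Q_r)$. Its norm is controlled by $n,k,\alpha,\Lambda,\omega$.
\end{itemize}
\end{Lemma}
\begin{proof}
i) Let $h=\mathcal Hg$, $0<y'<y$ and $m_*=\min_{[y',y]}m$. The number $h(y)$ is a convex combination of $h(y')$, with coefficient $M(y')/M(y)$, and of an average of $g$. Therefore
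\[
|h(y)-h(y')|\le2\|g\|_0\Big(1-\frac{M(y')}{M(y)}\Big)\le2\|g\|_0\int_{y'}^y\frac{dt}m\le2\|g\|_0\frac{y-y'}{m_*}.
\]
Write $mh=m_*h+(m-m_*)h$ on $[y',y]$. This gives
\[
|\phi'(y)-\phi'(y')|\le2\|g\|_0\big(y-y'+\Lambda(y-y')^\beta\big).
\]
Inequality \eqref{landau} follows from the mean value theorem on intervals of length $\ell$.

ii) Define $\Phi_s(y)\in[0,y]$ by $M(\Phi_s(y))=e^{-s}M(y)$. Then $\partial_s\Phi_s=-m(\Phi_s)$ and
\begin{equation}\label{flow}
\mathcal Hg(x,y)=\int_0^\infty e^{-s}g(x,\Phi_s(y))\,ds,\qquad
\partial_y\Phi_s=\frac{m(\Phi_s)}{m(y)}=\exp\Big(-\int_0^sm'(\Phi_t)\,dt\Big).
\end{equation}
Put $\epsilon=1/(2k+2)$. As $m'(0)\ge0$, we have $m'\ge-\epsilon$ on some $[0,y_0]$, with $y_0$ depending only on $k,\alpha,\Lambda$. Each trajectory spends a time at most $1/\omega(y_0)$ in $[y_0,1]$. Hence $\partial_y\Phi_s\le Ce^{\epsilon s}$. Differentiating the last expression in \eqref{flow} and arguing by induction, we get
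\[
|\partial_y^j\Phi_s|\le C(1+s)^{j-1}e^{j\epsilon s}\qquad(1\le j\le k+1).
\]
By the chain rule, $g(x,\Phi_s(y))$ has $C^{k,\alpha}$ norm at most $C(1+s)^{k+1}e^{s/2}\|g\|_{C^{k,\alpha}}$. This is integrable against $e^{-s}$.
\end{proof}

\subsection{Straightening the conormal field}\label{straight}
Let $A\in C^{k+1,\alpha}$ and $V=(v,1)\in C^{k+2,\alpha}$. Solve $\partial_yX=v(X,y)$, $X(x,0)=x$. Near any point of $\Sigma$, the map $\Xi(x,y)=(X(x,y),y)$ is a $C^{k+2,\alpha}$ diffeomorphism which preserves $y$. If $u$ solves \eqref{eq} with $F=0$, then $u\circ\Xi$ solves the problem with the same weight and with
\[
\tilde A=J\,D\Xi^{-1}(A\circ\Xi)D\Xi^{-T}\in C^{k+1,\alpha},\qquad\tilde f=J\,f\circ\Xi,\qquad J=\det D\Xi .
\]
Since $D\Xi^{-T}e_y=e_y$ and $D\Xi\,e_y=V\circ\Xi$, the vector $\tilde Ae_y$ is parallel to $e_y$. A dilation replaces $m$ by $m(r\,\cdot)/r$ and preserves all our conditions.

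Accordingly, in Sections \ref{sec:tan}--\ref{sec:bdd} we take $F=0$ and $A=\mathrm{diag}(B,\mu)\in C^{1,\alpha}$, where $B$ is an $n\times n$ block. Then
\begin{equation}\label{P}
\mathcal L=\mu P,\qquad P=L+\sum_{i,j=1}^na_{ij}\partial_{x_i}\partial_{x_j}+\mathbf b\cdot\nabla,\qquad a=\frac B\mu,\quad\mathbf b=\frac{\dv A}\mu .
\end{equation}
For $K$ large, $\psi(x)=e^{2K}-e^{K(x_1+1)}$ has zero conormal derivative and satisfies
\begin{equation}\label{psi}
\psi\ge0,\qquad\mathcal L\psi\le-1\qquad\text{in }Q_1 .
\end{equation}

\section{Local uniform bounds in the tangential variables}\label{sec:tan}

In this section the hypotheses are those of Theorem \ref{T3} i), and we set
\[
N(w)=\|w\|_{2+\alpha}+\|Lw\|_\alpha .
\]

\begin{Proposition}\label{tan}
There is a function $w$ on $\R^n\times[0,1]$ with $w=u$ in $Q_r$ and
\[
N(w)\le C\big(\|u\|_{L^\infty(Q_1)}+\|f\|_{C^{0,\alpha}(Q_1)}\big).
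\]
Moreover $Pu=-f/\mu$ almost everywhere in $Q_r$.
\end{Proposition}

We first work in $\{y\ge\delta\}$, with a Neumann condition at $y=\delta$. Let $\mathcal X_\delta$ be the class of functions $w$, compactly supported in $\R^n\times[\delta,1)$, with the following properties: $\rho\,\partial_yw=\int_\delta^y\rho g$ for some $g=:Lw$, and $w$, $g$ and all their $x$-derivatives are continuous. For such $w$, norms are computed on $\{y\ge\delta\}$.

If we extend $w$ to $\{0\le y<\delta\}$ independently of $y$, then $Lw=0$ there, and Lemma \ref{ODE} i) applies with the original weight. Apply \eqref{landau} to $w(x,\cdot)$ and to $w(x,\cdot)-w(x',\cdot)$, and interpolate in $x$. We obtain an exponent $q=q(\alpha,\beta)$ such that, for all $\epsilon\in(0,1)$,
\begin{equation}\label{interp}
\|w\|_\alpha+\|\nabla w\|_\alpha+\|D_x^2w\|_0\le\epsilon N(w)+C\epsilon^{-q}\|w\|_0 .
\end{equation}
The constants here and below do not depend on $\delta$.

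\subsection{Constant coefficients}
We write $g=\sum_{j\ge0}g_j$ for the inhomogeneous Littlewood--Paley decomposition in $x$. For $j\ge1$, the spectrum of $g_j$ lies in an annulus $|\xi|\simeq2^j$. We use the following facts from \cite[Chapter 2]{BCD}:
\begin{gather*}
\|g\|_s\simeq\sup_j2^{js}\|g_j\|_0,\qquad\|\nabla_xg_j\|_0\le C2^j\|g_j\|_0,\\
\|e^{t\Delta_x}g_j\|_0\le Ce^{-2c4^jt}\|g_j\|_0\qquad(j\ge1,\ t\geq0).
\end{gather*}

\begin{Lemma}\label{model}
Let $(a^0_{ij})$ be constant, symmetric and elliptic. If $w\in\mathcal X_\delta$ and $G=Lw+\sum a^0_{ij}\partial_{x_i}\partial_{x_j}w$, then
\[
N(w)\le C(\|G\|_\alpha+\|w\|_0),
\]
with $C$ independent of the weight.
\end{Lemma}
\begin{proof}
After a linear change of $x$ we may take $a^0=\mathbb I$. Fix $j\ge1$ and $x\in\R^n$. Put $\kappa=c4^j$ and
\[
W(t,y)=e^{\kappa t}(e^{t\Delta_x}w_j)(x,y),\qquad t\ge0,\quad\delta\le y\le1 .
\]
Then $W$ vanishes near $y=1$, tends to zero uniformly as $t\to\infty$, and satisfies
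\[
\partial_tW+LW-\kappa W=e^{\kappa t}e^{t\Delta_x}G_j\ge-C\|G_j\|_0 .
\]
Suppose that $W$ has a positive maximum, attained at $(t_0,y_0)$. There $\partial_tW\le0$, also when $t_0=0$.

We claim that $LW\le0$ at this point. Otherwise the flux $\rho\,\partial_yW(t_0,\cdot)$ is strictly increasing near $y_0$. If the flux is nonnegative at $y_0$, then $W$ takes larger values to the right of $y_0$. If it is negative, then $y_0>\delta$ and $W$ takes larger values to the left. Both cases are impossible.

Hence $\kappa W\le C\|G_j\|_0$ everywhere. Taking $t=0$, and arguing likewise for $-w$, we find
\[
\|w_j\|_0\le C4^{-j}\|G_j\|_0\le C2^{-(2+\alpha)j}\|G\|_\alpha .
\]
Since $\|w_0\|_0\le C\|w\|_0$, this bounds $\|w\|_{2+\alpha}$. The equation then bounds $\|Lw\|_\alpha$.
\end{proof}

\subsection{Variable coefficients and approximation}

\begin{proof}[Proof of Proposition \ref{tan}]
Fix $r<R<R'<1$.

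{\bf Step 1: freezing the coefficients.} We use cut-off functions $\eta=\zeta(x)\chi(\tau(y))$, with $\zeta,\chi$ smooth and $\chi$ constant near $0$. They satisfy
\begin{gather*}
\partial_y\eta=\zeta\,m\chi'(\tau),\qquad L\eta=\zeta\big(\chi'(\tau)+m^2\chi''(\tau)\big),\\
L(\eta w)=\eta Lw+2\partial_y\eta\,\partial_yw+wL\eta .
\end{gather*}
No derivative of $m$ appears, and multiplication by $\eta$ preserves $\mathcal X_\delta$ for small $\delta$. Since $\omega\le\tau'\le\Lambda$, for each $d>0$ there is a partition of unity of this form whose supports have diameter at most $d$. Its cardinality and its bounds depend only on $n,d,\Lambda,\omega$.

Let $w\in\mathcal X_\delta$ be supported in $\overline{Q_R}$. Let $\eta$ be an element of the partition and $z_0\in\operatorname{supp}(\eta w)$. Then
\[
\|(a-a(z_0))D_x^2(\eta w)\|_\alpha\le Cd^\alpha\|\eta w\|_{2+\alpha}+C\|D_x^2(\eta w)\|_0 .
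\]
Apply Lemma \ref{model} to $\eta w$, fix $d$ so small that the first term is absorbed, and sum over the partition. All the remaining error terms are controlled by the left hand side of \eqref{interp}. Absorbing them, we get
\begin{equation}\label{global}
N(w)\le C(\|Pw\|_\alpha+\|w\|_0).
\end{equation}

{\bf Step 2: approximating problems.} Let $A_\delta,f_\delta$ be the mollifications of $A,f$ in $x$ at scale $\delta$. They obey the same bounds as $A,f$, and $A_\delta=\mathrm{diag}(B_\delta,\mu_\delta)$. In $Q^\delta=B'_{R'}\times(\delta,R')$ solve the uniformly elliptic problem
\[
-\dv(\rho A_\delta\nabla u_\delta)=\rho f_\delta,
\]
with $u_\delta=u$ on the lateral and upper boundary, and with the natural condition on $\{y=\delta\}$. By the weak maximum principle and \eqref{psi},
\[
\|u_\delta\|_0\le CD,\qquad D:=\|u\|_{L^\infty(Q_1)}+\|f\|_{C^{0,\alpha}(Q_1)} .
\]
By tangential difference quotients, all $x$-derivatives of $u_\delta$ are locally in $H^1$ up to $\{y=\delta\}$. Hence they are continuous. The equation gives
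\[
\rho\mu_\delta\,\partial_yu_\delta=-\int_\delta^y\rho\,\big(f_\delta+\dv_x(B_\delta\nabla_xu_\delta)\big).
\]
Thus $\eta u_\delta\in\mathcal X_\delta$ for our cut-off functions supported in $\overline{Q_R}$. Also $P_\delta u_\delta=-f_\delta/\mu_\delta$, where $P_\delta$ is associated with $A_\delta$ as in \eqref{P}.

{\bf Step 3: localization.} We use a standard iteration, as in \cite{Kry}. Take cut-off functions $\eta_i$ as above, equal to $1$ on $Q_r$ and supported in $\overline{Q_R}$, with $\eta_{i+1}=1$ near $\operatorname{supp}\eta_i$. We may require that the derivatives of order $l$ of their two factors be $O(2^{il})$. Put $N_i=N(\eta_iu_\delta)$. By \eqref{global},
\[
N_i\le C8^i\big(D+\|\eta_{i+1}u_\delta\|_\alpha+\|\nabla(\eta_{i+1}u_\delta)\|_\alpha\big).
\]
Let $\theta=8^{-q-2}$. By \eqref{interp} with $\epsilon=\theta/(C8^i)$,
\[
N_i\le\theta N_{i+1}+C8^{(q+1)i}D .
\]
For fixed $\delta$ we have $N_i=O(8^i)$. Iterating, we conclude that $N_0\le CD$.

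{\bf Step 4: the limit $\delta\to0$.} Testing with $u_\delta-u$ shows that $\int_{Q^\delta}\rho(u_\delta^2+|\nabla u_\delta|^2)$ is bounded. Along a subsequence, $1_{\{y>\delta\}}u_\delta$ and $1_{\{y>\delta\}}\nabla u_\delta$ converge weakly in $L^2(\rho\,dz)$ to some $\tilde u$ and to $\nabla\tilde u$. The difference $\tilde u-u$ lies in $H^1_*(Q_{R'},\rho)$ and solves the homogeneous equation. By Lemma \ref{dense}, $\tilde u=u$.

The functions $\eta_0u_\delta$, extended below $\delta$ as above, are uniformly Lipschitz. So they converge uniformly to $w=\eta_0u$. Along a further subsequence, $L(\eta_0u_\delta)$ converges weakly-$*$ to some $g$ with $\|g\|_\alpha\le CD$. Passing to the limit in
\[
\rho\,\partial_y(\eta_0u_\delta)=\int_0^y\rho\,L(\eta_0u_\delta)
\]
gives $Lw=g$. Hence $N(w)\le CD$. The weak formulation now yields $Pu=-f/\mu$ in $Q_r$.
\end{proof}

\section{Local uniform bounds in $C^{1,\beta}$ and $C^{k+2,\alpha}$ spaces}\label{sec:full}

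\begin{proof}[Proof of the estimates in Theorem \ref{T3}]
Normalize the right hand side of each estimate to be at most one.

i) Let $w$ be given by Proposition \ref{tan}. Its dyadic blocks satisfy $\|w_j\|_0\le C2^{-(2+\alpha)j}$ and $\|Lw_j\|_0\le C2^{-\alpha j}$. Lemma \ref{ODE} i), with $\ell=2^{-j-1}$, and Bernstein's inequality give
\[
\sup_x[\partial_yw_j(x,\cdot)]_{C^{0,\beta}}\le C2^{-\alpha j},\qquad
\|\nabla w_j\|_0+2^{-j}\|\nabla\nabla_xw_j\|_0\le C2^{-(\beta+\alpha)j}.
\]
By interpolation, the second bound controls the remaining $\beta$-H\"older seminorms: that of $\nabla w_j$ in $x$ and that of $\nabla_xw_j$ in $y$. Thus $\|w_j\|_{C^{1,\beta}}\le C2^{-\alpha j}$, and we can sum over $j$.

If $\beta=1$, we have obtained $\|D^2w_j\|_0\le C2^{-\alpha j}$. It follows that $\|D^2\nabla_xw_j\|_0\le C2^{(1-\alpha)j}$, and therefore
\[
|\nabla\nabla_xw(z)-\nabla\nabla_xw(z')|\le C\sum_j2^{-\alpha j}\min\{1,2^j|z-z'|\}\le C|z-z'|^\alpha .
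\]

ii) The equation reads
\begin{equation}\label{g}
Lu=g:=-f/\mu-\sum a_{ij}\partial_{x_i}\partial_{x_j}u-\mathbf b\cdot\nabla u .
\end{equation}
We prove the estimate by induction on $k$, for all $r<1$ at once.

It suffices to bound $\nabla u$ in $C^{k,\alpha}(Q_r)$ and $\nabla_xu$ in $C^{k+1,\alpha}(Q_r)$. Indeed, $g$ is then bounded in $C^{k,\alpha}(Q_r)$. So is $\partial_y^2u=g+(m'-1)\mathcal Hg$, by \eqref{second} and Lemma \ref{ODE} ii).

For $k=0$ the two bounds follow from i) with $\beta=1$. Let $k\ge1$ and $r<R<1$. By the inductive hypothesis, $u$ is bounded in $C^{k+1,\alpha}(Q_R)$, and so $g$ is bounded in $C^{k-1,\alpha}(Q_R)$. Differentiate the weak formulation in $x_i$ and integrate by parts. There is no boundary term, because $\rho\,\partial_yu=M\mathcal Hg\to0$ as $y\to0$. We find that $\partial_{x_i}u$ is a bounded energy solution in $Q_R$, with right hand side
\[
\partial_{x_i}f+\dv_x\big((\partial_{x_i}B)\nabla_xu\big)+(\partial_{x_i}\mu)\,g+(\partial_y\partial_{x_i}\mu)\,\partial_yu .
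\]
This function is bounded in $C^{k-1,\alpha}(Q_R)$. After a dilation, the inductive hypothesis bounds $\partial_{x_i}u$ in $C^{k+1,\alpha}(Q_r)$.
\end{proof}

\begin{remark}\label{even}
Let $A=\mathbb I$. Suppose that the odd extension of $m$ is $C^{k+1,\alpha}$ and the even extension of $f$ is $C^{k,\alpha}$. Then the even extension of $u$ is $C^{k+2,\alpha}$ across $\Sigma$. For $k=0$ this follows from $\partial_yu(x,0)=0$. The induction then works unchanged on $B_r'\times(-r,r)$, with $\Phi_s$ extended as an odd function.
\end{remark}

The regularized weights of \cite{STV} fit into the case $\beta=1$.

\begin{Corollary}
Let $\rho=(\varepsilon^2+y^2)^{a/2}$ with $a>-1$ and $\varepsilon\in[0,1]$. Let $A$, $f$, $u$ be as in Theorem \ref{T3} i). Then $u$ is bounded in $C^{1,1}(Q_r)$, uniformly in $\varepsilon$. Moreover, $h=\partial_yu/m$ and $\partial_y^2u-m'h$ are uniformly bounded in $C^{0,\alpha}(Q_r)$.
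\end{Corollary}
\begin{proof}
For $\varepsilon>0$ we have $m(y)=\varepsilon m_1(y/\varepsilon)$, where $m_1(t)/t$ tends to $1$ at $0$ and to $1/(1+a)$ at $\infty$. So $cy\le m\le Cy$ and $|m'|\le1+|a|m/y\le C$. Theorem \ref{T3} i) applies, and by \eqref{g} the function $g$ is bounded in $C^{0,\alpha}$. In \eqref{flow} we now have $\partial_y\Phi_s\le C$, so $h=\mathcal Hg$ is bounded in $C^{0,\alpha}$ too. We conclude by \eqref{second}.
\end{proof}

Thus the one-dimensional example in \cite[Remark 5.4]{STV} is the only obstruction to $\varepsilon$-stable $C^{2,\alpha}$ bounds. For this particular family, the corollary could also be derived by differentiating the equation in $x$ and using the $\varepsilon$-stable estimates of \cite{STV}.

\section{Local boundedness of energy solutions}\label{sec:bdd}

The barrier below has an order which depends on $x$. It is reminiscent of the operators of variable order used for hypoellipticity in \cite{Chr}.

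\begin{Proposition}\label{bounded}
Let $m\in C^{1,\alpha}([0,1])$ satisfy $m'(0)=0$ and \eqref{log}. Let $A=\mathrm{diag}(B,\mu)\in C^{1,\alpha}(Q_1)$, $F=0$ and $f\in C^{0,\alpha}(Q_1)$. Then every energy solution is bounded in $Q_{1/4}$.
\end{Proposition}
\begin{proof}
In $\{y>0\}$ the solution is classical. Put $s(y)=-\log M(y)$ and $\epsilon=1/(12n)$. We work in $\Omega=B'_{1/2}\times(0,y_1)$, with $y_1$ so small that $s\ge1$ and $|m'|\le\epsilon$ on $(0,2y_1)$.

{\bf Step 1: a rough bound.} Let $z=(x,y)\in\overline\Omega$ with $y>0$. The ball of centre $z$ and radius $m(y)\le y/12$ lies in $Q_1$. On it, $m$ is comparable to $m(y)$ and $\log M$ has bounded oscillation. So $\rho$ is comparable to $\rho(y)$ there. The De Giorgi--Moser estimate \cite[Theorem 8.17]{GT} on this ball gives
\[
|u(z)|\le C\big(m^{-\frac{n+1}2}\rho^{-\frac12}\|u\|_{L^2(Q_1,\rho\,dz)}+\|f\|_0\big)\le C\big(m^{-\frac n2}M^{-\frac12}+1\big).
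\]
From $(\log m)'\le\epsilon(\log M)'$ we get $m\ge cM^\epsilon$ on $(0,y_1]$. Therefore
\begin{equation}\label{rough}
|u|\le C_0M^{-3/5}\qquad\text{in }\overline\Omega\setminus\Sigma .
\end{equation}

{\bf Step 2: the barrier.} Let $\zeta(x)\in[0,1]$ be smooth, with $\zeta=0$ for $|x|\le1/4$ and $\zeta=1$ for $|x|=1/2$. Set
\[
\theta=\tfrac23\zeta^4,\qquad\Psi=M^{-\theta(x)}=e^{\theta s}\ge1 .
\]
Using $s'=-1/m$ and $\rho'/\rho=(1-m')/m$, we compute in $\{y>0\}$
\[
\partial_y\Psi=-\frac\theta m\Psi,\qquad\partial_y^2\Psi+\frac{\rho'}\rho\partial_y\Psi=-\frac{\theta(1-\theta-2m')}{m^2}\Psi\le-\frac\theta{6m^2}\Psi .
\]
Hence $\rho^{-1}\partial_y(\rho\mu\,\partial_y\Psi)\le-c\zeta^4m^{-2}\Psi$ if $y_1$ is small. Taking $\zeta\equiv1$ in this computation shows that $\Psi_0=M^{-2/3}$ satisfies $\mathcal L\Psi_0\le0$.

Next, $|\nabla\theta|\le C\zeta^3$ and $|D^2\theta|\le C\zeta^2$, so that
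\[
\dv_x(B\nabla_x\Psi)\le C(s^2\zeta^6+s\zeta^2)\Psi\le C_1(s^2\zeta^4+1)\Psi .
\]
By \eqref{log}, we can decrease $y_1$ so that $cm^{-2}\ge(C_1+1)s^2$. Then
\[
\mathcal L\Psi\le(C_1-s^2\zeta^4)\Psi .
\]
Where the right hand side is positive, we have $\theta s\le s^2\zeta^4\le C_1$. Thus $\mathcal L\Psi\le C_2:=C_1e^{C_1}$ in $\Omega$.

{\bf Step 3: comparison.} Let $C_3=C_0M(y_1)^{-3/5}$. For $\sigma>0$ and $\psi$ as in \eqref{psi}, put
\[
W=C_3\Psi+(C_2C_3+\|f\|_0)\psi+\sigma\Psi_0 .
\]
Then $\mathcal LW\le-\|f\|_0$ in $\Omega$. By \eqref{rough}, $|u|\le W$ on $\{|x|=1/2\}$, on $\{y=y_1\}$, and for all sufficiently small $y$. The classical maximum principle gives $|u|\le W$ in $\Omega$. Let $\sigma\to0$, and recall that $\Psi=1$ for $|x|\le1/4$.
\end{proof}

For the converse we multiply an exponential in $x_1$ by a localized function of $y$. The counterexamples in \cite{Mor,KRSS} follow a similar pattern.

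\begin{Proposition}\label{unbounded}
Suppose that $m\in C^{1,\alpha}_\loc$ and that \eqref{log} fails. Then, for $A=\mathbb I$, $f=0$ and $F=0$, there is an energy solution in $Q_1$ which is unbounded in some $Q_r$, $r<1$.
\end{Proposition}
\begin{proof}
Choose $y_j\to0$ with $m(y_j)|\log M_j|\ge c_0>0$, where $M_j=M(y_j)$. Let $\Lambda\ge1$ bound $|m'|$ on $[0,1/2]$. Put $\ell=m(y_j)/(2\Lambda)\le y_j/2$, so that $1/\ell\le C_0|\log M_j|$. For $|y-y_j|\le\ell$ we have $m\ge m(y_j)/2$, whence $|\rho'/\rho|\le2/\ell$ and $M\le eM_j$. Define
\[
w_j=e^{4(x_1-1)/\ell}p^2,\qquad p=\big(1-(y-y_j)^2/\ell^2\big)^+ .
\]
This function is $C^{1,1}$. On $\{p>0\}$,
\[
\ell^2\mathcal Lw_j\ge e^{4(x_1-1)/\ell}(8-20p+16p^2)\ge0,
\]
so $w_j$ is a subsolution. Its norm in $H^1(Q_1,\rho)$ is at most $C\ell^{-1}M_j^{1/2}$.

Let $u_j$ be the energy solution with $u_j-w_j\in H^1_*(Q_1,\rho)$. Then $u_j\ge w_j\ge0$ and $\|u_j\|\le C\|w_j\|$, where the norms are those of $H^1(Q_1,\rho)$. Take $d=\min\{1/2,1/(16C_0)\}$ and $z_j=((1-d)e_1,y_j)$. We find
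\[
\frac{w_j(z_j)}{\|u_j\|}\ge c\,\ell M_j^{-1/2}e^{-4d/\ell}\ge\frac{cM_j^{-1/4}}{|\log M_j|}\longrightarrow+\infty .
\]
Pass to a subsequence along which this ratio exceeds $4^j$. Then $\sum_j2^{-j}u_j/\|u_j\|$ is an energy solution, and it is unbounded near $((1-d)e_1,0)$.
\end{proof}

\section{Further regularity for weights of power type}\label{sec:power}

We use the following case of \cite[Theorem 1.1]{TTV}. \emph{Let $\rho=y^a$ with $a>-1$, let $f=0$ and $A,F\in C^{k,\alpha}$. Then every energy solution is $C^{k+1,\alpha}$ up to $\Sigma$ near each point of $B_1'\times\{0\}$.}

\begin{proof}[Proof of Theorem \ref{T2}, $iv)\Rightarrow i)$]
The function $q=y/m$ is positive and belongs to $C^{k,\alpha}_\loc$. Integrating $(\log M)'=q/y$ gives
\begin{equation}\label{factor}
\rho=y^a\sigma(y),\qquad a=q(0)-1>-1,\qquad\sigma(y)=c\,q(y)\exp\int_0^1\frac{q(ty)-q(0)}t\,dt .
\end{equation}
Here $\sigma$ is positive and belongs to $C^{k,\alpha}_\loc$. We absorb $f$ into $F$ by adding $(\int_0^{x_1}f)e_1$, and we absorb $\sigma$ into $A$ and $F$. The quoted theorem and interior regularity give $u\in C^{k+1,\alpha}_\loc$.

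By tangential difference quotients, $\partial_{x_i}u$ is an energy solution in each $Q_r$, $r<1$, with zero forcing term and with field
\[
(\partial_{x_i}A)\nabla u+\partial_{x_i}F+fe_i\in C^{k,\alpha}_\loc .
\]
A second application of the quoted theorem gives $\nabla_xu\in C^{k+1,\alpha}_\loc$.

Now write $A\nabla u+F=(U',U)$ with $U$ scalar. The $x$-derivatives of $U'$ and $U$ belong to $C^{k,\alpha}_\loc$. The equation says that $U=m\mathcal Hg$, where $g=-f-\dv_xU'\in C^{k,\alpha}_\loc$. By \eqref{second} and Lemma \ref{ODE} ii), $\partial_yU\in C^{k,\alpha}_\loc$. Thus $U\in C^{k+1,\alpha}_\loc$. Solving for $\partial_yu$ in the definition of $U$, we obtain $\partial_yu\in C^{k+1,\alpha}_\loc$.
\end{proof}

\section{Necessary conditions and end of the proofs}

\subsection{The torsion function}
For a general weight, $\tau$ may be infinite. So we must first show that it can serve as a test solution.

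\begin{Lemma}\label{torsion}
Let $A=\mathbb I$ and $F=0$. Suppose that all bounded energy solutions with smooth $f$ are $C^1$ on $\overline{Q_{1/2}}$. Then $m$ is bounded. In particular, $\tau$ is a bounded energy solution with $f=-1$.
\end{Lemma}
\begin{proof}
For $i=0,1$, let $\phi_i$ minimize
\[
\int_0^1\rho\,\big((\phi')^2+\phi^2+2iy\phi\big)\qquad\text{subject to }\phi(1)=1 .
\]
By truncation, $|\phi_i|\le1$ and $\phi_0\ge0$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\phi_i'=m\,\mathcal H(\phi_i+iy).
\end{equation}
Hence $\phi_i(y)\cos x_1$ is a bounded energy solution with $f=-iy\cos x_1$, and so $\phi_i\in C^1([0,1/2])$. By \eqref{div}, the essential lower limit of $m$ at $0$ is zero. Thus $\phi_i'(0)=0$.

If $\phi_i(0)\ne0$ for some $i$, then \eqref{EL} shows that $m$ is bounded near $0$, and we are done.

Otherwise, $|\phi_0|\le y/4$ and $|\phi_1|\le y/4$ on some interval $(0,r)$. The number $S=\sup_{(0,r)}\phi_0/y$ is finite. It is also positive: if $\phi_0$ vanished on $(0,r)$, then \eqref{EL} and Gronwall's lemma would give $\phi_0(1)=0$. On $(0,r)$ we have $\phi_0\le Sy\le2S(\phi_1+y)$. By \eqref{EL}, $\phi_0'\le2S\phi_1'$ there. Integrating, we get $\phi_0\le2S\phi_1\le Sy/2$, which contradicts the definition of $S$.
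\end{proof}

Since $\tau'=m$, the converse statement in Theorem \ref{T3} follows.

\begin{proof}[Proof of Theorem \ref{T1}]
The condition on $m$ is necessary by Lemma \ref{torsion}. In ii), condition \eqref{log} is then necessary by Proposition \ref{unbounded}. Only smooth right hand sides are used in these arguments.

Conversely, let $m\in C^{k+1,\alpha}_\loc$. In $\{y>0\}$ the classical Schauder theory applies. Near a point of $\Sigma$, we reduce to a block diagonal matrix as in Subsection \ref{straight} and dilate. If $u$ is bounded, we conclude by Theorem \ref{T3} ii) with $\omega(y)=\inf_{[y,1]}m$.

Now let $u$ be any energy solution and assume \eqref{log}. If $m'(0)=0$, then $u$ is bounded near the point by Proposition \ref{bounded}, and the previous case applies. If $m'(0)>0$, we conclude by Section \ref{sec:power}. The $C^\infty$ statements follow because $k$ is arbitrary.
\end{proof}

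\subsection{Loss of regularity when $m'(0)=0$}

\begin{proof}[End of the proof of Theorem \ref{T2}]
Clearly i) implies ii) and iii). By Theorem \ref{T1} i), each of ii) and iii) implies $m\in C^{k+1,\alpha}_\loc$. We assume that $m'(0)=0$ and show that both ii) and iii) fail.

Put $l=k+1$ and fix $0\not\equiv\phi\in C_c^\infty(1/2,1)$. For $r=2^{-j}$ with $j\ge j_0$, define
\begin{gather*}
\xi=r^{-1-\alpha/2},\qquad w_r=r\xi^{-l-\alpha}\cos(\xi x_1)\,\phi(y/r),\\
F_r=m\,\partial_{x_1}\partial_yw_r\;e_1-\big(\partial_yw_r+m\,\partial_{x_1}^2w_r\big)\,e_y .
\end{gather*}
The field
\[
\rho(\nabla w_r+F_r)=\partial_y(M\partial_{x_1}w_r)\,e_1-\partial_{x_1}(M\partial_{x_1}w_r)\,e_y
\]
is divergence free and vanishes near $\Sigma$.

For a function $g$ on the strip $\{r/2\le y\le r\}$, let $\tn g$ be the $C^{l,\alpha}$ norm of $g(\cdot/\xi)$. This norm is submultiplicative up to a constant. Since $m(0)=m'(0)=0$ and $\xi^{-1}\le r$, we have $\tn m\le Cr^{1+\alpha}$. Therefore
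\[
\tn{F_r}\le Cr\xi^{-l-\alpha}\big(r^\alpha\xi+r^{-1}+r^{1+\alpha}\xi^2\big)\le C\xi^{-l-\alpha},\qquad\tn{\nabla w_r}\le Cr .
\]
So the fields $F_r$ are bounded in $C^{l,\alpha}$, and they are supported in disjoint strips. It follows that $F=\sum_rF_r\in C^{l,\alpha}(Q_1)$. The Lipschitz function $w=\sum_rw_r$ is an energy solution with $A=\mathbb I$, $f=0$ and field $F$. However,
\[
[\partial_{x_1}^{l+1}w]_{C^{0,\alpha}(Q_r)}\ge c\,r\xi=c\,r^{-\alpha/2}\longrightarrow+\infty\qquad\text{as }r\to0 .
\]
Thus ii) fails.

Finally, let $u=x_1+w$ and $p=\nabla u$. If $j_0$ is large, then $p$ is close to $e_1$ and $F$ is small. The matrix
\[
A=\mathbb I+\frac{F\otimes p+p\otimes F}{|p|^2}-\frac{(F\cdot p)\,p\otimes p}{|p|^4}
\]
is then symmetric and uniformly elliptic. On each strip, $\tn{A-\mathbb I}\le C\tn{F_r}$, so $A\in C^{l,\alpha}(Q_1)$ as before. Since $A\nabla u=e_1+\nabla w+F$, the function $u$ is a bounded energy solution for this matrix, with zero right hand side. It does not belong to $C^{k+2,\alpha}_\loc$, and iii) fails.
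\end{proof}

\end{document}
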